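\documentclass[onecolumn,a4paper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Dof}{\mathsf{DoF}}
\newcommand{\D}{\mathcal D}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The Degrees-of-Freedom Region of a Typical Rational Interference Channel Is Not Semialgebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For almost every real channel matrix, the degrees-of-freedom (DoF) region of the constant single-antenna interference channel is a polytope. We prove that for rational matrices it typically cannot be described by finitely many linear, or even polynomial, inequalities. Our first main result shows this for every fully connected three-user channel that has one suitable rational cross ratio and avoids an explicit list of coincidences. The conclusion extends to any number $K\geqslant3$ of users and covers all but a vanishing fraction of integer matrices. Our second main result concerns the triangular three-user channel with rational parameter $p/q$, the standard example in this area. We find the exact asymptotics of its boundary at two edges: when two users give up a total of $\eps$ DoF, the third obtains $(2\log q+o(1))/\log(1/\eps)$ at one edge and $(2\log|p|+o(1))/\log(1/\eps)$ at the other. The converses hold for arbitrary codes and rest on entropy inequalities for sums of many independent copies of an input.
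\end{abstract}

\section{Introduction}
Interference alignment gives each user of a $K$-user interference channel (IC) half a degree of freedom (DoF). This was shown for time-varying channels in \cite{CJ08} and for almost all constant channel matrices in \cite{MGMK}. Together with the two-user bound \cite{HMN} and time sharing, it determines the DoF region of almost every constant single-antenna IC. The region is the polytope defined by $d_i\geqslant0$ and $d_i+d_j\leqslant1$, $i\neq j$.

Rational matrices behave differently. Etkin and Ordentlich \cite{EO} proved that fully connected rational ICs with $K\geqslant3$ have fewer than $K/2$ DoF. Wu, Shamai, and Verd\'u \cite{WSV} expressed the DoF through information dimension. Stotz and B\"olcskei \cite{SB} used a theorem of Hochman \cite{Hoc} to obtain a formula in terms of Shannon entropy, on which G\"ul et al.\ \cite{GSJBS} based conditions for half a DoF per user. These works give formulas involving a supremum, and bounds, but no explicit answer for rational channels. In \cite{SB} the difficulty is traced to open problems on sumsets. That leaves the possibility that the DoF region is a polytope whose facets are merely hard to find.

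\paragraph*{Contributions}
We rule out this possibility. Call a set semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities with real coefficients. Our first main result, Theorem~\ref{thm:full}, implies that the DoF region of a fully connected rational three-user IC is either the time-sharing simplex or not semialgebraic, except possibly on finitely many curves in the four-dimensional space of such channels. For every $K\geqslant3$, it follows that a typical integer matrix has a region that is not semialgebraic. No finite list of weighted sum-DoF bounds characterizes such a region, and no finite linear or semidefinite program represents it.

Our second main result, Theorem~\ref{thm:tri}, treats the triangular channel $\bH_\lambda$ of \cite{EO,WSV,SB}. For each fixed rational $\lambda$, it gives the boundary near two edges with sharp leading constants. The constants are twice the logarithms of the absolute numerator and of the denominator of $\lambda$. We do not determine the sum DoF of any of these channels, and that problem remains open.

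Disproving a finite description by exhibiting a singular piece of boundary is a known strategy for entropy cones. It goes back to Mat\'u\v s \cite{Mat} and was recently used to show that linear rank cones \cite{LRC} and the entropy region \cite{RS} are not semialgebraic. Those results allow general joint distributions or subspace arrangements. They do not apply to our setting, which involves only a few fixed linear forms in three independent variables.

\paragraph*{Notation}
Logarithms are to base $2$. We write $H(\cdot)$ for entropy, $h(\cdot)$ for differential entropy, and $h_2(\cdot)$ for the binary entropy function. A discrete random variable takes finitely many values in some $\mathbb R^n$. Throughout, $\ell:=\log(1/\eps)$. Implied constants may depend on the channel coefficients, but never on distributions or block lengths.

\paragraph*{Outline of the paper}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states Theorem~\ref{thm:full} and its consequences. Section~\ref{sec:prep} collects the tools. The ideas behind Theorem~\ref{thm:full} are described in Section~\ref{sec:ideas}, and the proof is given in Section~\ref{sec:proof}. Section~\ref{sec:nec} shows that the excluded coincidences do remove the singularity. Section~\ref{sec:tri} contains Theorem~\ref{thm:tri} and its proof.

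\section{System model}\label{sec:model}
The IC with matrix $\bH=(h_{ij})\in\mathbb R^{K\times K}$, where $h_{ii}\neq0$, is
\[
Y_i=\sqrt{\snr}\sum_{j=1}^Kh_{ij}X_j+Z_i,\qquad i=1,\dots,K.
\]
The noise is standard Gaussian and i.i.d.\ over receivers and time. Messages are independent, all terminals know $\bH$, and every codeword has average power at most $1$. The channel is fully connected if all $h_{ij}$ are nonzero.

The DoF region $\D(\bH)$ consists of all limits of vectors $(R_1,\dots,R_K)/(\frac12\log\snr)$, taken along sequences $\snr\to\infty$, with $(R_1,\dots,R_K)$ in the capacity region at $\snr$. It is compact, and the sum DoF is $\Dof(\bH)=\max_{d\in\D(\bH)}\sum_id_i$.

We use two standard facts. First, multiplying rows or columns of $\bH$ by nonzero constants does not change $\D(\bH)$, since it changes powers and noise levels only by constant factors (cf.\ \cite[Lem.~1]{EO}). Second, the section of $\D(\bH)$ on which $d_j=0$ for $j\notin\mathcal S$ is the region of the sub-channel formed by the users in $\mathcal S$. One inclusion follows by silencing the other users. The other follows by fixing their codewords and subtracting them at the receivers.

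\section{The DoF region of fully connected channels}\label{sec:main}
Scaling rows and columns brings every fully connected $3\times3$ matrix into the form
\begin{equation}\label{eq:normal}
\begin{pmatrix}a&1&1\\1&b&1\\1&g&c\end{pmatrix},\qquad
a=\frac{h_{11}h_{23}}{h_{13}h_{21}},\quad
b=\frac{h_{22}h_{13}}{h_{12}h_{23}},\quad
c=\frac{h_{33}h_{21}}{h_{31}h_{23}},\quad
g=\frac{h_{13}h_{21}h_{32}}{h_{12}h_{23}h_{31}}.
\end{equation}
Time sharing between users $1$ and $2$ achieves the edge $d_1+d_2=1$, $d_3=0$. We study how much user $3$ can obtain near this edge, that is, the function
\[
\psi(\eps):=\max\{d_3\,:\,d\in\D(\bH),\ d_1+d_2\geqslant1-\eps\}.
\]

\begin{theorem}\label{thm:full}
Let $\bH\in\mathbb R^{3\times3}$ be fully connected. Suppose that at least one of $a$, $b$ is rational and that
\begin{equation}
a,b\notin\{-1,1\},\qquad c\notin\{1,g,1+g\},\qquad ag\neq1,\qquad b\neq g.\tag{$*$}
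\end{equation}
Then there are constants $c_1,c_2>0$ such that, for all sufficiently small $\eps>0$,
\begin{equation}\label{eq:main}
c_1\,\eps\,\frac{\ell}{\log\ell}\;\leqslant\;\psi(\eps)\;\leqslant\;\eps\,2^{c_2\sqrt{\ell\log\ell}}.
\end{equation}
In particular, $\D(\bH)$ is not semialgebraic.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:proof}.\end{IEEEproof}

Thus user $3$ gets nothing on the edge itself. Yet for every weight $w$, however large, some point of the region has $w(d_1+d_2)+d_3>w$. A concrete example is the channel with direct gains $1$ and cross gains $2$, for which $a=b=c=1/2$ and $g=1$.

The theorem can be applied to each of the three pairs of users. Relabeling the users turns $a$ into one of the six cross ratios
\begin{equation}\label{eq:six}
a,\quad ag,\quad b,\quad b/g,\quad c,\quad c/g.
\end{equation}

\begin{corollary}\label{cor:three}
Let $\bH\in\mathbb Q^{3\times3}$ be fully connected. If one of the numbers \eqref{eq:six} equals $1$, then $\D(\bH)$ is the simplex $\{d\geqslant0:d_1+d_2+d_3\leqslant1\}$. Otherwise $\D(\bH)$ is not semialgebraic, except possibly when each of the following three rows contains a true equation:
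\[
\begin{array}{lll}
a=-1,&b=-1,&c=1+g;\\
ag=-1,&c=-g,&b=1+g;\\
b=-g,&c=-1,&a=1+1/g.
\end{array}
\]
\end{corollary}
\begin{IEEEproof}
The first statement is known \cite{CJ09} and is rederived in Section~\ref{sec:nec}. If no number in \eqref{eq:six} equals $1$, the three rows list the remaining ways in which Condition~($*$) can fail for the pairs $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$, respectively.
\end{IEEEproof}

The exceptions lie on finitely many curves in $(a,b,c,g)$-space. We leave them undecided.

\begin{corollary}\label{cor:K}
Let $K\geqslant3$. If some three users of $\bH\in\mathbb R^{K\times K}$ form a channel satisfying the hypotheses of Theorem~\ref{thm:full}, then $\D(\bH)$ is not semialgebraic. This applies to all but a fraction $O(1/B)$ of the integer matrices with nonzero entries in $[-B,B]$.
\end{corollary}
\begin{IEEEproof}
Sections of semialgebraic sets by coordinate subspaces are semialgebraic, which gives the first claim. Condition~($*$) holds off the zero set of a fixed nonzero polynomial in nine entries. That zero set contains a fraction $O(1/B)$ of the integer points in question.
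\end{IEEEproof}

\section{Preparatory material}\label{sec:prep}
\subsection{The DoF region and Shannon entropy}
For independent discrete $W_1,\dots,W_K$, denote the noiseless output and the interference at receiver $i$ by
\[
T_i:=\sum_jh_{ij}W_j,\qquad N_i:=\sum_{j\neq i}h_{ij}W_j.
\]
Then $I(W_i;T_i)=H(T_i)-H(N_i)$. Our achievability tool is the per-user form of \cite[Prop.~1]{SB}; see also \cite[Prop.~1]{GSJBS}.

\begin{proposition}\label{prop:ach}
If $M>0$ and $M\geqslant\max_iH(T_i)$, then $\big(I(W_i;T_i)/M\big)_{i=1}^K\in\D(\bH)$.
\end{proposition}
\begin{IEEEproof}
A generic linear functional preserves the entropies involved, so we may take the $W_j$ to be scalar. Use the inputs $X_j=\sum_{k\geqslant0}r^kW_{j,k}$, with $W_{j,k}$ independent copies of $W_j$, scaled by a common constant to meet the power constraint.

By Hochman's theorem in the form \cite[Thm.~2]{SB}, for all $r\in(0,1)$ outside a set of Hausdorff dimension zero, the sums $\sum_jh_{ij}X_j$ and $\sum_{j\neq i}h_{ij}X_j$ have information dimensions $\min\{H(T_i)/\log(1/r),1\}$ and $\min\{H(N_i)/\log(1/r),1\}$, for all $i$. By \cite{WSV}, $I(X_i;Y_i)/(\frac12\log\snr)$ converges to the difference of these dimensions. The rates $I(X_i;Y_i)$ are jointly achievable by treating interference as noise. Now let $r$ increase to $2^{-M}$ outside the exceptional set.
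\end{IEEEproof}

The converse tool is a variant of the quantization argument in \cite{EO}. It holds for every real matrix.

\begin{proposition}\label{prop:conv}
Let $d\in\D(\bH)$ and $\eta>0$. There exist independent discrete $W_1,\dots,W_K$, a number $M>0$, and numbers $d_i'\geqslant\max\{d_i-\eta,0\}$ such that
\begin{align}
d_i'M&\leqslant I(W_i;T_i)&&\text{for all }i,\label{eq:c1}\\
d_i'M+H(N_i)&\leqslant M&&\text{whenever }h_{ij}\in\mathbb Z\text{ for all }j\neq i.\label{eq:c2}
\end{align}
\end{proposition}
\begin{IEEEproof}
Take a large $\snr$ and an achievable rate vector whose normalization is close to $d$. Let $X_j\in\mathbb R^n$ be the transmitted codewords of a sufficiently long code. By Fano's inequality, $I_i:=I(X_i;Y_i)\geqslant n(R_i-1)$.

Put $W_j:=\lfloor\sqrt{\snr}X_j\rfloor$, componentwise. The coordinates of $Y_i-T_i$ have bounded second moments, so
\[
I_i\leqslant I(X_i;T_i)+I(X_i;Y_i\,|\,T_i)\leqslant I(W_i;T_i)+h(Y_i-T_i)-h(Z_i)\leqslant I(W_i;T_i)+O(n).
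\]

Next, suppose that the off-diagonal entries of row $i$ are integers, and put $Y_i^\circ:=Y_i-\sqrt{\snr}\,h_{ii}X_i$. The integer vector $N_i-\lfloor Y_i^\circ\rfloor$ has coordinates with bounded second moments. Hence $H(N_i\,|\,Y_i^\circ)=O(n)$, and
\[
h(Y_i^\circ)-h(Z_i)\geqslant I(N_i;Y_i^\circ)\geqslant H(N_i)-O(n).
\]
The power constraint now gives $I_i=h(Y_i)-h(Y_i^\circ)\leqslant\frac n2\log\snr-H(N_i)+O(n)$.

Let $Cn$ bound both error terms. The claim holds with $M:=\frac n2\log\snr+Cn$ and $d_i':=\max\{I_i-Cn,0\}/M$, once $\snr$ is large enough.
\end{IEEEproof}

In all converse arguments we divide every entropy by $M$, which amounts to setting $M=1$. This is legitimate because the inequalities below are linear and homogeneous.

\subsection{Entropy inequalities for sums}
In this subsection, distinct letters denote independent discrete random variables. Define
\begin{align*}
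\Delta(A;B)&:=H(A+B)-H(B)=I(A;A+B),\\
\omega(A,B)&:=H(A)+H(B)-H(A+B)=H(A\,|\,A+B).
\end{align*}
We say that $B$ absorbs $A$ when $\Delta(A;B)$ is small, and we call $\omega(A,B)$ the overlap of $A$ and $B$. Both quantities depend only on the two distributions and are unchanged when both arguments are multiplied by the same nonzero scalar. We have
\begin{align}
\Delta(A;B+C)&\leqslant\Delta(A;B),\label{eq:kv}\\
\Delta(A;B)\leqslant\Delta(A+C;B)&\leqslant\Delta(A;B)+\Delta(C;B),\label{eq:sub}\\
\Delta(\pm A;B)&\leqslant\Delta(A;C)+\Delta(C;B),\label{eq:tri}\\
\omega(A,B)\leqslant\omega(A+C,B)&\leqslant\omega(A,B)+\Delta(C;A).\label{eq:om}
\end{align}
Inequality \eqref{eq:kv} is data processing and is due to Kaimanovich and Vershik \cite{KV}. Together with $H(A+B+C)\geqslant H(A+B)$, it gives \eqref{eq:sub}, \eqref{eq:om}, and the plus sign in \eqref{eq:tri}. The minus sign in \eqref{eq:tri} is the entropic Ruzsa triangle inequality \cite{Ruz,Tao},
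\begin{equation}\label{eq:ruz}
H(B-A)+H(C)\leqslant H(A+C)+H(B+C).
\end{equation}
It holds because $(A+C,B+C)$ determines $B-A$ and, given $(A,B)$, determines $C$.

If $C_1,\dots,C_m$ are independent copies of $C$, then
\begin{equation}\label{eq:dil}
\Delta(mA;C_1+\dots+C_m)\leqslant m\,\Delta(A;C).
\end{equation}
Indeed, $mA+\sum_iC_i$ is a function of the variables $A+C_i$, which are conditionally independent given $A$.

Finally, let $S_k$ denote a sum of $k$ independent copies of a variable $V$. Different occurrences of such sums in one expression are independent. By \eqref{eq:kv}, the increments $H(S_{k+1})-H(S_k)=\Delta(V;S_k)$ are nonincreasing, so $\Delta(V;S_k)\leqslant H(S_k)/k$. With \eqref{eq:sub} this yields
\begin{equation}\label{eq:sums}
\Delta(S_j;S_k)\leqslant\frac jk\,H(S_k),\qquad
\Delta(S_k;U)\leqslant k\Delta(V;U),\qquad
H(S_k)\leqslant H(U)+k\Delta(V;U).
\end{equation}

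\subsection{Semialgebraic functions}\label{sec:semi}
If $\D(\bH)$ is semialgebraic, then so is the graph of $\psi$, by the Tarski--Seidenberg theorem. A positive semialgebraic function on an interval $(0,\eps_0)$ is asymptotic to $\gamma\eps^\alpha$ as $\eps\to0$, for some $\gamma>0$ and $\alpha\in\mathbb Q$ \cite{BCR}. Projections of semialgebraic sets are semialgebraic, so our results also exclude representations by finite linear or semidefinite programs.

\section{The ideas behind Theorem~\ref{thm:full}}\label{sec:ideas}
Write $X,Y,V$ for the discrete inputs $W_1,W_2,W_3$. Near the edge $d_1+d_2=1$, two things must happen. Both $X$ and $Y$ must absorb $V$, since there is little room left at receivers $1$ and $2$. And $aX$ and $Y$ must have small overlap, since receiver $1$ has to decode.

For achievability, we let $V$ be a very rare event and let $X$ and $Y$ be moderately rare events. At receivers $1$ and $2$, an occurrence of $V$ is mistaken for an occurrence of the interferer and adds little entropy. At receiver $3$, it produces a value that cannot arise otherwise and is recognized. Rare events are a familiar source of asymmetry between sums and differences; see \cite{Ruz08} and \cite[Prop.~2]{SB}.

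For the converse, we note that $X$ and $Y$ also absorb long sums of copies of $V$, and hence integer multiples of shorter sums. If $a$ is rational, these multiples create overlap between $aX$ and $Y$ unless $H(S_k)/k$ decays very slowly in $k$. But $H(S_k)/k$ must fall to order $\eps$ by $k=1/\eps$. It therefore cannot start much above $\eps$.

\section{Proof of Theorem~\ref{thm:full}}\label{sec:proof}
We take $\bH$ in the form \eqref{eq:normal}.

\subsection{The lower bound}
Let $\theta>0$ be small, and put $L:=\log(1/\theta)$, $\mu:=1/L$, and $\nu:=h_2(\theta)=(1+o(1))\theta L$. Take independent Bernoulli variables: $V$ with parameter $\theta$, then $A_1,A_2$ with parameter $\mu$, and $B_1,B_2$ with parameter $\nu$. Set
\[
W_1=(A_1,gB_1),\qquad W_2=(A_2,B_2),\qquad W_3=(V,0).
\]
The outputs are
\begin{align*}
T_1&=(aA_1+A_2+V,\ agB_1+B_2),\\
T_2&=(A_1+bA_2+V,\ gB_1+bB_2),\\
T_3&=(A_1+gA_2+cV,\ g(B_1+B_2)).
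\end{align*}
Let $x:=H(W_1)=H(W_2)=h_2(\mu)+h_2(\nu)$ and $\delta:=\Delta(V;A_1)=\Delta(V;A_2)$.

We first bound $\delta$. The event $A_1+V=1$ has probability at least $\mu/2$. The outcome $(A_1,V)=(0,1)$ alone therefore contributes at least $\theta(1-\mu)(L-\log L-1)$ to $H(V\,|\,A_1+V)$. Since $H(V)\leqslant\theta(L+2)$, we get
\begin{equation}\label{eq:delta}
\delta\leqslant\theta(\log L+4).
\end{equation}

Subadditivity gives $H(T_1),H(T_2)\leqslant2x+\delta$. At receiver $3$, the second coordinate saves enough entropy to make room for $V$:
\[
H(T_3)\leqslant2h_2(\mu)+h_2(\theta)+2h_2(\nu)-2\nu(1-\nu)\leqslant2x.
\]
We may thus apply Proposition~\ref{prop:ach} with $M:=2x+\delta=(2+o(1))(\log L)/L$.

Suppose that $A_2+V\leqslant1$ and $B_1B_2=0$. Then $T_1$ determines $W_1$ by a fixed rule. Indeed, $\{0,1\}$ and $\{a,a+1\}$ are disjoint because $a\notin\{0,\pm1\}$, and $ag\notin\{0,1\}$. The complementary event has probability at most $\theta\mu+\nu^2=O(\theta/L)$, so Fano's inequality gives $H(W_1\,|\,T_1)=O(\theta)$. The same argument, with $b\notin\{0,\pm1,g\}$, gives $H(W_2\,|\,T_2)=O(\theta)$.

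As $c\notin\{0,1,g,1+g\}$, the first coordinate of $T_3$ cannot equal $c$ when $V=0$. When $V=1$, it equals $c$ with some probability $s\geqslant(1-\mu)^2$. Hence
\begin{equation}\label{eq:z}
I(W_3;T_3)\geqslant h_2(\theta s)-\theta h_2(s)\geqslant\theta(sL-1)=(1-o(1))\theta L.
\end{equation}

Proposition~\ref{prop:ach} now yields a point of $\D(\bH)$ with
\[
1-d_1-d_2\leqslant\frac{\delta+O(\theta)}M\leqslant C\theta L,\qquad
d_3\geqslant\Big(\frac12-o(1)\Big)\frac{\theta L^2}{\log L},
\]
for an absolute constant $C$. Given a small $\eps$, choose a small $\theta$ with $C\theta L=\eps$. Then $L=(1+o(1))\ell$, and the lower bound in \eqref{eq:main} follows.

\subsection{The upper bound}
\begin{lemma}\label{lem:growth}
Let $u,v$ be nonzero integers. There is a constant $C=C(u,v)$ such that the following holds for all sufficiently small $\eps>0$. If $X,Y,V$ are independent and discrete and
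\[
H(X)\leqslant M,\qquad \max\{\Delta(V;X),\ \Delta(V;Y),\ \omega(uX,vY)\}\leqslant\eps M,
\]
then $H(V)\leqslant\eps\,2^{C\sqrt{\ell\log\ell}}M$.
\end{lemma}
\begin{IEEEproof}
Set $M=1$. Changing both signs if necessary, assume $u>0$. Put $w:=|v|$ and $\kappa:=u+w$. We claim that, for all $j,k\geqslant1$,
\begin{equation}\label{eq:key}
2H(S_j)-H(S_{2j})\leqslant\eps+\kappa\Big(k\eps+\frac jkH(S_k)\Big).
\end{equation}
Let $X':=X+S_{wk}$ and $Y':=Y+S_{uk}$, with independent sums. By \eqref{eq:om} and \eqref{eq:sums},
\begin{equation}\label{eq:k1}
\omega(uX',vY')\leqslant\eps+\kappa k\eps.
\end{equation}
Let $Z,Z'$ be further independent copies of $S_j$. By \eqref{eq:kv}, \eqref{eq:dil}, and \eqref{eq:sums},
\begin{equation}\label{eq:k2}
\Delta(wZ;X')+\Delta(uZ;Y')\leqslant\kappa\,\frac jkH(S_k).
\end{equation}

Suppose first that $v>0$. Applying \eqref{eq:om} in each argument, we obtain
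\begin{align*}
2H(S_j)-H(S_{2j})=\omega(uvZ,uvZ')&\leqslant\omega\big(u(X'+vZ),\,v(Y'+uZ')\big)\\
&\leqslant\omega(uX',vY')+\Delta(wZ;X')+\Delta(uZ;Y').
\end{align*}

Suppose next that $v<0$. Then $u(X'+wZ)+v(Y'+uZ)=uX'+vY'$. The pair $(X'+wZ,\,Y'+uZ)$ therefore determines $uX'+vY'$ and, given $(X',Y')$, determines $Z$. It follows that
\[
H(uX'+vY')+H(Z)\leqslant H(X'+wZ)+H(Y'+uZ).
\]
Rearranging gives
\[
2H(S_j)-H(S_{2j})\leqslant H(Z)\leqslant\omega(uX',vY')+\Delta(wZ;X')+\Delta(uZ;Y').
\]
In both cases, \eqref{eq:key} follows from \eqref{eq:k1} and \eqref{eq:k2}.

Put $s_t:=2^{-t}H(S_{2^t})$, so that $s_0=H(V)$. With $j=2^t$ and $k=2^m$, where $t\leqslant m$, inequality \eqref{eq:key} implies
\[
s_t-s_{t+1}\leqslant\kappa\,(2^{m-t}\eps+s_m).
\]
Summing over $t=m-\beta,\dots,m-1$, for an integer $1\leqslant\beta\leqslant m$, we get
\[
s_{m-\beta}\leqslant\kappa2^{\beta+1}\eps+(1+\kappa\beta)s_m.
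\]
We apply this with $m=\beta,2\beta,\dots,\tau\beta$ and find
\[
s_0\leqslant(1+\kappa\beta)^\tau\big(\kappa2^{\beta+1}\eps+s_{\tau\beta}\big).
\]
Choose $\beta=\lceil\sqrt{\ell\log\ell}\,\rceil$ and $\tau=\lceil\ell/\beta\rceil$. By \eqref{eq:sums}, $s_{\tau\beta}\leqslant2^{-\tau\beta}+\eps\leqslant2\eps$. Both $\beta$ and $\tau\log(1+\kappa\beta)$ are $O(\sqrt{\ell\log\ell})$, which proves the lemma.
\end{IEEEproof}

Now let $d\in\D(\bH)$ satisfy $d_1+d_2\geqslant1-\eps$. Apply Proposition~\ref{prop:conv} with $\eta=\eps/2$, write $(X,Y,V)=(W_1,W_2,W_3)$, and set $M=1$. The first two rows of \eqref{eq:normal} have integer off-diagonal entries. Hence
\begin{equation}\label{eq:basic}
d_1'\leqslant H(X)\leqslant H(X+V)\leqslant1-d_2',\qquad
d_2'\leqslant H(Y)\leqslant H(Y+V)\leqslant1-d_1'.
\end{equation}
Since $1-d_1'-d_2'\leqslant2\eps$, we have $\Delta(V;X)\leqslant2\eps$, $\Delta(V;Y)\leqslant2\eps$, and $H(X)\leqslant d_1'+2\eps$. Moreover,
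\[
d_1'\leqslant I(X;aX+Y+V)\leqslant I(X;aX+Y),
\]
so $\omega(aX,Y)\leqslant2\eps$. In the same way, $\omega(X,bY)\leqslant2\eps$.

One of $a,b$ is rational, so one of these two overlaps has the form $\omega(uX,vY)$ with nonzero integers $u,v$. Lemma~\ref{lem:growth}, applied with $2\eps$, bounds $H(V)$. As $d_3\leqslant H(V)+\eps/2$, the upper bound in \eqref{eq:main} follows.

Finally, suppose that $\D(\bH)$ is semialgebraic. By Section~\ref{sec:semi}, $\psi(\eps)\sim\gamma\eps^\alpha$. Both bounds in \eqref{eq:main} are $\eps^{1-o(1)}$, so $\alpha=1$. This contradicts $\psi(\eps)/\eps\to\infty$.\hfill$\blacksquare$

\section{Condition~($*$) is necessary for the singularity}\label{sec:nec}
Each coincidence excluded by Condition~($*$) produces a linear bound through the edge.

\begin{proposition}
If a fully connected $\bH\in\mathbb R^{3\times3}$ violates Condition~($*$), then $2d_1+2d_2+d_3\leqslant2$ on $\D(\bH)$. In particular, $\psi(\eps)\leqslant2\eps$.
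\end{proposition}
\begin{IEEEproof}
We use Proposition~\ref{prop:conv} and \eqref{eq:basic}, and let $\eta\to0$ at the end. Note that $d_3'\leqslant H(V)$ and $d_1'+d_2'\leqslant1$.

If $a=1$, then $d_1'\leqslant I(X;X+V)$. Hence $d_1'+d_3'\leqslant H(X+V)\leqslant1-d_2'$, and $\D(\bH)$ is the simplex. By relabeling, the same holds whenever a number in \eqref{eq:six} equals $1$.

If $a=-1$, then $d_1'+d_2'\leqslant I(X;Y-X)+H(Y)=H(Y-X)$. By \eqref{eq:ruz},
\[
d_1'+d_2'+d_3'\leqslant H(X+V)+H(Y+V)\leqslant2-d_1'-d_2'.
\]
The case $b=-1$ is symmetric.

If $c=1+g$, then $T_3=(X+V)+g(Y+V)$, and the two brackets are conditionally independent given $V$. Thus $d_3'\leqslant\Delta(V;X)+\Delta(V;Y)\leqslant2(1-d_1'-d_2')$.
\end{IEEEproof}

For rational channels, therefore, the boundary has infinite slope at this edge if and only if Condition~($*$) holds.

\section{Exact boundary asymptotics for the triangular channel}\label{sec:tri}
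We turn to the channel
\[
\bH_\lambda=\begin{pmatrix}1&0&0\\1&\lambda&0\\1&1&1\end{pmatrix},\qquad\lambda\neq0.
\]
Its sum DoF for rational $\lambda$ is expressed in \cite[Thm.~4]{SB} through the infimum of $H(U+V)/H(U+\lambda V)$. We study its region near two edges, through the functions
\begin{align*}
\varphi_1(\eps)&:=\max\{d_1\,:\,d\in\D(\bH_\lambda),\ d_2+d_3\geqslant1-\eps\},\\
\varphi_2(\eps)&:=\max\{d_2\,:\,d\in\D(\bH_\lambda),\ d_1+d_3\geqslant1-\eps\}.
\end{align*}

\begin{theorem}\label{thm:tri}
Let $\lambda=p/q\neq0$ be in lowest terms, with $q\geqslant1$. As $\eps\to0$,
\begin{equation}\label{eq:phi}
\varphi_1(\eps)=\frac{2\log|p|}{\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big),\qquad
\varphi_2(\eps)=\frac{2\log q}{\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big).
\end{equation}
The region $\D(\bH_\lambda)$ is a polytope if and only if $\lambda=1$. It is not semialgebraic if $|\lambda|\neq1$.
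\end{theorem}

In particular, the region determines $|p|$ and $q$. The converse follows from the next inequality, whose leading constant is shown to be sharp in the proof of the theorem.

\begin{lemma}\label{lem:sharp}
Let $p\neq0$ and $q\geqslant1$ be integers. If $U,V$ are independent and discrete, with $H(U)\leqslant M$ and $\Delta(V;U)\leqslant\eps M$, then
\[
\Delta(pV;qU)\leqslant\Big(\frac{2\log q}{\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big)\Big)M
\]
as $\eps\to0$. The implied constant depends only on $p$ and $q$.
\end{lemma}
\begin{IEEEproof}
Set $M=1$. Let $G_m$ be the difference of two independent copies of $S_m$. It is symmetric, and it is a sum of $m$ independent copies of $G_1$.

\emph{Step 1: absorbing symmetric sums.} Let $m\eps\leqslant1$. Use \eqref{eq:sub}, then \eqref{eq:tri} with $C=S_j$, and then \eqref{eq:sums}:
\[
\Delta(G_m;U)\leqslant\Delta(S_m;U)+\Delta(-S_m;U)\leqslant m\eps+\frac mj(1+j\eps)+j\eps.
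\]
The choice $j=\lceil\sqrt{m/\eps}\,\rceil$ gives
\begin{equation}\label{eq:s1}
\Delta(G_m;U)\leqslant5\sqrt{m\eps},\qquad H(G_m)\leqslant1+5\sqrt{m\eps}\leqslant6.
\end{equation}
If also $m\geqslant|p|$, put $m':=\lfloor m/|p|\rfloor\geqslant m/(2|p|)$. By symmetry of $G_k$, \eqref{eq:kv}, \eqref{eq:dil}, and \eqref{eq:sums} applied to $G_1$,
\begin{equation}\label{eq:s2}
\Delta(pG_k;G_m)\leqslant|p|\,\Delta(G_k;G_{m'})\leqslant12p^2k/m.
\end{equation}
Furthermore, \eqref{eq:tri} with $C=qG_m$, followed by \eqref{eq:sub}, shows that for every $k\geqslant1$,
\begin{equation}\label{eq:s3}
\Delta(pV;qU)\leqslant\Delta(pG_k;qG_m)+5\sqrt{m\eps}.
\end{equation}
If $q=1$, then \eqref{eq:s2} and \eqref{eq:s3} with $k=1$ and $m=\lceil\eps^{-1/3}\rceil$ give the bound $O(\eps^{1/3})$, and we are done. From now on, let $q\geqslant2$.

\emph{Step 2: comparing dilation with summation.} We use the signed hypercube matrices of Huang \cite{Hua}, defined by
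\[
\mathbf R_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathbf R_{i+1}=\begin{pmatrix}\mathbf R_i&\mathbf I\\\mathbf I&-\mathbf R_i\end{pmatrix}.
\]
The matrix $\mathbf R:=\mathbf R_q$ has order $N=2^q$ and satisfies $\mathbf R^2=q\mathbf I$. Each of its rows has exactly $q$ nonzero entries, all equal to $\pm1$.

Let $A$ be a vector of $N$ independent copies of $pG_k$, and let $B$ be an independent vector of $N$ independent copies of $G_m$. The total correlation of a vector is the sum of the entropies of its components minus its joint entropy. It is the relative entropy between the joint law and the product of the marginals, so it cannot increase when independent noise is added to each component. Therefore
\[
\sum_{i=1}^NH\big((\mathbf RA)_i+qB_i\big)-H(\mathbf RA+qB)\leqslant\sum_{i=1}^NH\big((\mathbf RA)_i\big)-H(\mathbf RA).
\]
By symmetry, $(\mathbf RA)_i$ is distributed as $pG_{qk}$ and $(\mathbf RB)_i$ as $G_{qm}$. Since $\mathbf R$ is invertible and $\mathbf RA+qB=\mathbf R(A+\mathbf RB)$, we have
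\[
H(\mathbf RA)=NH(G_k),\qquad H(\mathbf RA+qB)\leqslant NH(pG_k+G_{qm}).
\]
Dividing by $N$ and rearranging yields
\begin{equation}\label{eq:s4}
\Delta(pG_{qk};qG_m)\leqslant\big[H(G_{qk})-H(G_k)\big]+\big[H(G_{qm})-H(G_m)\big]+\Delta(pG_k;G_{qm}).
\end{equation}

\emph{Step 3: summing over scales.} Let $\tau$ be the largest integer with $q^{2\tau}\leqslant1/(\eps\ell^4)$, and put $e_t:=H(G_{q^t})$. For $0\leqslant t<\tau$, take $k=q^t$ and $m=q^{t+\tau}$. Combining \eqref{eq:s3}, with $qk$ in place of $k$, with \eqref{eq:s4} and \eqref{eq:s2}, we get
\[
\Delta(pV;qU)\leqslant(e_{t+1}-e_t)+(e_{t+\tau+1}-e_{t+\tau})+12p^2q^{-\tau}+5/\ell^2.
\]
Averaged over $t$, the two differences telescope to $(e_{2\tau}-e_0)/\tau$. By \eqref{eq:s1}, this is at most $(1+5/\ell^2)/\tau$. Since $\tau=(\ell-4\log\ell)/(2\log q)-O(1)$, the lemma follows.
\end{IEEEproof}

\begin{remark}
Step~2 is related in spirit to the use of reduction modulo $2$ to bound entropic doubling from below, as in \cite{GMT}. Here the reduction is performed by the noise $qB$, and the matrix $\mathbf R$ yields the sharp constant for every modulus $q$.
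\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tri}]
We begin with the upper bounds in \eqref{eq:phi}. Apply Proposition~\ref{prop:conv} with $\eta=\eps/2$, write $(U,V)=(W_1,W_2)$, and set $M=1$. Then
\begin{equation}\label{eq:t}
d_1'\leqslant H(U),\qquad d_2'\leqslant H(qU+pV)-H(U)\leqslant H(V),\qquad d_3'+H(U+V)\leqslant1.
\end{equation}
If $d_1+d_3\geqslant1-\eps$, it follows that $H(U)\leqslant1$, $\Delta(V;U)\leqslant2\eps$, and $d_2'\leqslant\Delta(pV;qU)$. Lemma~\ref{lem:sharp} gives the upper bound on $\varphi_2$.

If $d_2+d_3\geqslant1-\eps$, then $H(V)\leqslant\min\{1,d_2'+2\eps\}$ and $\Delta(U;V)\leqslant2\eps$. Moreover,
\[
d_1'+d_2'\leqslant H(qU+pV)=H(V)+\Delta(qU;pV),
\]
so $d_1'\leqslant\Delta(qU;pV)+2\eps$. We apply Lemma~\ref{lem:sharp} with the roles of $U$ and $V$ exchanged, changing both signs if $p<0$. This gives the upper bound on $\varphi_1$.

For achievability, let $U,V$ be independent, discrete, and real, with $M:=H(U)+H(V)>0$. Let $F$ be an independent discrete variable of entropy $M-H(U+V)$. Proposition~\ref{prop:ach} with the inputs $(U,0)$, $(V,0)$, and $(0,F)$ shows that
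\begin{equation}\label{eq:point}
\frac1M\big(H(U),\ I(V;U+\lambda V),\ M-H(U+V)\big)\in\D(\bH_\lambda).
\end{equation}

For $q\geqslant2$, take $V$ uniform on $\{0,\dots,q-1\}$, and let $U$ be a sum of $m=\lceil1/\eps\rceil$ independent copies of $V$. The residue of $qU+pV$ modulo $q$ determines $V$, so $d_2=(\log q)/M$. By \eqref{eq:sums},
\[
1-d_1-d_3=\Delta(V;U)/M\leqslant1/m\leqslant\eps.
\]
The integer variable $U$ has variance $O(m)$, so $M\leqslant\frac12\log m+O(1)=\ell/2+O(1)$. This proves the lower bound on $\varphi_2$.

For $|p|\geqslant2$, take $U$ uniform on $\{0,\dots,|p|-1\}$, and let $V$ be a sum of $m$ independent copies of $U$. Now $qU+pV$ determines $U$, and hence $V$. We obtain $d_1=(\log|p|)/M$ and $1-d_2-d_3=\Delta(U;V)/M\leqslant\eps$, with $M\leqslant\ell/2+O(1)$. The lower bounds are trivial for $q=1$ and $|p|=1$, respectively, so \eqref{eq:phi} is proved.

If $|\lambda|\neq1$, one of $\varphi_1,\varphi_2$ is asymptotic to a positive multiple of $1/\ell$, and hence not to any $\gamma\eps^\alpha$. By the argument of Section~\ref{sec:semi}, the region is not semialgebraic. If $\lambda=1$, then \eqref{eq:t} gives $d_1'+d_2'+d_3'\leqslant1$, and the region is the simplex.

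It remains to treat $\lambda=-1$. In \eqref{eq:point}, take $U$ and $V$ to be Bernoulli with parameters $1/L$ and $\theta$, where $L=\log(1/\theta)$. The value $U-V=-1$ cannot occur when $V=0$, and it has probability $1-1/L$ when $V=1$. As in \eqref{eq:delta} and \eqref{eq:z},
\[
1-d_1-d_3\leqslant\frac{\theta(\log L+4)}M,\qquad d_2\geqslant\frac{(1-o(1))\theta L}M,\qquad M=(1+o(1))\frac{\log L}L.
\]
Hence $\varphi_2(\eps)/\eps\to\infty$, while $\varphi_2(0)=0$ by \eqref{eq:phi}. For a polytope, $\varphi_2$ would be piecewise linear. So $\D(\bH_{-1})$ is not a polytope.
\end{IEEEproof}

\begin{remark}
For irrational $\lambda$, taking $U,V$ uniform on $\{0,\dots,m-1\}$ in \eqref{eq:point} and letting $m\to\infty$ gives the point $(\frac12,\frac12,\frac12)$. The region is then the polytope defined by $d_i\geqslant0$ and $d_i+d_j\leqslant1$, so the singularities in \eqref{eq:phi} are caused by the rationality of $\lambda$. We do not know whether $\D(\bH_{-1})$ is semialgebraic, nor where $\psi$ lies between the two bounds in \eqref{eq:main}.
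\end{remark}

\end{document}
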